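# A Staggered Discontinuous Galerkin Method for the Stokes Problem with Exact Stress Symmetry and Mass Conservation on Polytopal Meshes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mass conserving mixed stress (MCS) formulation of Stokes flow pairs an $H(\operatorname{div})$ velocity with a traceless stress whose tangential-normal component is continuous. To our knowledge, exact symmetry of this stress has been achieved only on triangles. We achieve it in every dimension $d\ge3$, at every order, on star-shaped polytopal meshes. The method has no penalty or stabilization, and its velocity is exactly divergence free. The velocity and stress errors are optimal and independent of the pressure, with constants that do not depend on the number or size of the faces. On simplices the velocity space is the Brezzi–Douglas–Marini space. On general cells it can be parametrized by one polynomial per cell, and we prove that this choice is also inf-sup stable.

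## 1. Introduction

We construct a staggered discontinuous Galerkin (SDG) method for Stokes flow in stress form. Let $\Omega\subset\mathbb R^d$, $d\ge3$, be a bounded Lipschitz polytope, let $\nu>0$ be constant, and let $f\in L^2(\Omega;\mathbb R^d)$. The viscous stress $\sigma$, the velocity $u\in H_0^1(\Omega;\mathbb R^d)$ and the pressure $p\in L^2_0(\Omega)$ satisfy

$$
\sigma=2\nu\varepsilon(u),\qquad -\operatorname{div}\sigma+\nabla p=f,\qquad \operatorname{div}u=0. \tag{1.1}
$$

The stress takes values in the space $\mathbb X$ of symmetric traceless matrices. The MCS formulation [13] places the velocity in $H(\operatorname{div})$ and requires only the tangential-normal component of the stress to be continuous across faces.

A discretization of this formulation should meet three demands: (i) the stress is symmetric and traceless at every point; (ii) the velocity is exactly divergence free, so that its error does not involve the pressure; and (iii) the scheme is stable and optimal without a penalty. The original MCS method [13] approximates $\nabla u$ and gives up symmetry. The methods of [14, 16] impose symmetry weakly. Lederer and Mosconi [17] recently obtained exact symmetry with a stress element on a triangle split into three. We know of no counterpart in three dimensions, even on tetrahedra. Proposition 2.3 shows the obstruction for unsplit elements.

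Related approaches include $H(\operatorname{div})$-conforming DG methods [9, 18], which use a penalty, and $H(\operatorname{div};\mathbb X)$-conforming elements of high degree [15]. On polytopal meshes, pressure robustness has been obtained through a simplicial submesh [4, 12, 23], often with the velocity reconstruction of Linke [19]. For DG methods with cell unknowns only, the stability analysis of [1] uses a pressure-jump stabilization. The method of [22] drops the stabilizers but uses a weak gradient whose degree grows with the number of faces.

SDG methods [8] obtain stability from complementary continuity on a primal and a dual mesh. Chen, Huang, Wang and Zhang [7], building on [5], treat elasticity with one polynomial displacement per polytope and a symmetric stress that is broken on the cones over its faces. Their key observation is that the normal part of the stress on each cone carries the face moments, while the tangential parts on different cones together span all symmetric matrices and so carry the interior moments. See [6] for polyharmonic problems.

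In this work we use that observation to meet (i)–(iii). Three further steps are needed.

- We show that the *traceless* tangential parts still span $\mathbb X$ when $d\ge3$. Averaging over the apex of the cones gives a bound that depends only on the chunkiness of the cell (Lemma 2.5).
- We build a divergence-conforming velocity on a polytope from the regularized Poincaré operator [10], without a submesh (Lemma 2.7).
- We give a normal flux on each dual cell for which radial polynomial fields act as bubbles. It makes the discontinuous $\mathbb P_k$–$\mathbb P_{k-1}$ pair inf-sup stable (Lemma 3.2).

Section 2 introduces the spaces. Section 3 states the scheme and proves that it is well posed. Section 4 gives the hybridization and the error estimates, and Section 5 concludes.

We fix an integer $k\ge1$. The constants in $\lesssim$ and $\eqsim$ depend only on $\Omega$, $d$, $k$ and the mesh parameter $\gamma$ below.

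## 2. Finite Element Spaces

### 2.1. Primal and dual meshes

Let $\mathcal K_h$ be a partition of $\Omega$ into polytopes $K$ of diameter $h_K\le h$. The cell boundaries are tiled by flat faces $F$. Each face is shared by two cells or lies on $\partial\Omega$.

**Assumption 2.1.** Each $K$ is star-shaped with respect to a ball $B(x_K,\rho_K)$ with $\rho_K=h_K/\gamma$.

The number, size and shape of the faces are arbitrary. For $a\in B(x_K,\rho_K/2)$ and a face $F\subset\partial K$ with outward normal $n$, define the cone

$$
T_F(a)=\{a+s(y-a):\ y\in F,\ 0\le s\le1\}.
$$

These cones tile $K$. The height $H_F(a)=(y-a)\cdot n$ is affine in $a$ and lies in $[\rho_K/2,h_K]$, and $dx=H_F(a)s^{d-1}\,ds\,dy$. We write $T_F=T_F(x_K)$ and $H_F=H_F(x_K)$. The dual cell $\omega_F$ is the union of the one or two cones $T_F$ over $F$.

Let $\Pi_j$ be the cellwise $L^2$ projection onto $\mathbb P_j$, with $\mathbb P_{-1}=\{0\}$. Under Assumption 2.1, $|\partial K|\lesssim h_K^{d-1}$, and the trace, inverse and Bramble–Hilbert inequalities hold uniformly [3]. So does Korn's inequality [11]. Hence, for each $w\in H^1(K;\mathbb R^d)$ there is a rigid motion $r$ with

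$$
\|w-r\|_{\partial K}\lesssim h_K^{1/2}\|\varepsilon(w)\|_K. \tag{2.1}
$$

### 2.2. Tangential-normal decomposition

For a unit vector $n$ and $a\in\mathbb R^d$, let $a_t=a-(a\cdot n)n$ and $J_na=\operatorname{dev}\operatorname{sym}(a\otimes n)$. Since $\tau:J_na=\tau n\cdot a$ for $\tau\in\mathbb X$, we have the orthogonal decomposition

$$
\mathbb X=\mathscr T^n\oplus J_n\mathbb R^d,\qquad \mathscr T^n=\{\tau\in\mathbb X:\tau n=0\}.
$$

Moreover,

$$
(J_na)n=\tfrac12a_t+(1-\tfrac1d)(a\cdot n)n,\qquad |J_na|\le|a|. \tag{2.2}
$$

Let $Q_n$ be the orthogonal projection onto $\mathscr T^n$. Then $Q_n\xi$ is the traceless part of the restriction of the quadratic form $\xi$ to $n^\perp$.

**Lemma 2.2.** Let $\xi\in\mathbb X$, and let $e$ be a unit eigenvector for its second smallest eigenvalue. For every unit vector $n$,

$$
|Q_n\xi|\ge(2d)^{-1/2}(n\cdot e)^2|\xi|.
$$

*Proof.* Let $\lambda_1\le\dots\le\lambda_d$ be the eigenvalues, with orthonormal eigenvectors $e_i$ and $e_2=e$. Put $n_i=n\cdot e_i$ and assume $n_2\ne0$. For $i=1$ and $i=d$, the vector $n_2e_i-n_ie_2$ lies in $n^\perp$. It is nonzero because $d\geq3$, and its Rayleigh quotient is

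$$
\lambda_2+(\lambda_i-\lambda_2)\frac{n_2^2}{n_2^2+n_i^2}.
$$

The two quotients differ by at least $n_2^2(\lambda_d-\lambda_1)$. Hence $|Q_n\xi|\ge n_2^2(\lambda_d-\lambda_1)/\sqrt2$. Since $\lambda_1\le0\le\lambda_d$, we also have $|\xi|\le\sqrt d\,(\lambda_d-\lambda_1)$. ∎

The next statement explains why the cells are split.

**Proposition 2.3.** Let $K$ be a simplex and $d\ge3$. There are constant tangential vectors $a_F$, one per facet, such that no continuous $\tau:\overline K\to\mathbb X$ satisfies $(\tau n)_t=a_F$ on every facet.

*Proof.* The $d$ facets at a vertex impose $d(d-1)$ linear conditions on the value of $\tau$ there. This exceeds $\dim\mathbb X=d(d+1)/2-1$ by $(d-1)(d-2)/2>0$. ∎

### 2.3. Local finite element spaces for the stress

Let $M_t(F)$ be the space of tangential polynomial fields of degree $k-1$ on $F$ if $k\ge2$. For $k=1$ we follow [7] and let $M_t(F)$ be the tangential rigid motions of $F$. Set

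$$
M(F)=\mathbb P_k(F)\,n\oplus M_t(F),
$$

and let $\Pi_F$ be the $L^2$ projection onto $M(F)$. This space contains $\mathbb P_{k-1}(F;\mathbb R^d)$ and the traces of all rigid motions. Let $M^\perp(F)$ be the orthogonal complement of $\mathbb P_{k-1}(F;\mathbb R^d)$ in $M(F)$.

If $g\in\mathbb P_j(F)$, then $s^jg(y)$ is a polynomial of degree $j$ on $T=T_F$. Define

$$
\Sigma(T)=\mathbb P_{k-1}(T;\mathbb X)\oplus\{s^kJ_ng(y):\ g\in M^\perp(F)\}.
$$

By (2.2), $\tau n|_F\in M(F)$ for all $\tau\in\Sigma(T)$. For $g\in L^2(F;\mathbb R^d)$, define the lifting $\ell_Tg\in\Sigma(T)$ by

$$
(\ell_Tg,\tau)_T=\langle g,\tau n\rangle_F\qquad\forall\,\tau\in\Sigma(T).
$$

**Lemma 2.4.** We have $\|\ell_Tg\|_T\eqsim h_K^{-1/2}\|\Pi_Fg\|_F$.

*Proof.* We may assume $g\in M(F)$. Along each ray, $\tau\in\Sigma(T)$ is a polynomial in $s$ of degree at most $k$. Thus $H_F\|\tau\|_F^2\lesssim\|\tau\|_T^2$, which gives the upper bound.

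For the lower bound, write $g=g_0+g_1$ with $g_0\in\mathbb P_{k-1}(F;\mathbb R^d)$ and $g_1\in M^\perp(F)$. Take $\tau=J_n(s^{k-1}g_0+s^kg_1)$. By (2.2), $\langle g,\tau n\rangle_F\ge\frac12\|g\|_F^2$ and $\|\tau\|_T^2\le H_F\|g\|_F^2$. ∎

The bubble space of the cell is

$$
\mathbb B(K)=\{\tau:\ \tau|_{T_F}\in\mathbb P_{k-1}(T_F;\mathbb X),\ \tau n|_F=0\ \text{ for all }F\subset\partial K\}.
$$

The following lemma is a traceless and uniform version of the spanning argument of [7].

**Lemma 2.5.** Let $\xi\in\mathbb P_{k-1}(K;\mathbb X)$, and let $b$ be its $L^2$ projection onto $\mathbb B(K)$. Then $\|\xi\|_K\lesssim\|b\|_K$.

*Proof.* For $a\in B:=B(x_K,\rho_K/2)$ set

$$
m_F(a)=\min\{\|\tau\|_{T_F(a)}^2:\ \tau\in\mathbb P_{k-1}(\mathbb R^d;\mathbb X),\ \tau n=\xi n\text{ on }F\}.
$$

Then $\|\xi-b\|_K^2=\sum_Fm_F(x_K)$.

Compose $\tau$ with the affine map that fixes $F$ pointwise and moves one apex to another. This shows that $m_F(a)/H_F(a)$ is independent of $a$. So $m_F$ is affine, and $m_F(x_K)$ is its mean over $B$.

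The choice $\tau=\xi-Q_n\xi$ gives $m_F(a)\le\|\xi\|^2_{T_F(a)}-\|Q_n\xi\|^2_{T_F(a)}$. Let $n(x,a)$ be the normal of the face whose cone $T_F(a)$ contains $x$. Summing over $F$ and averaging over $a$, we obtain

$$
\|b\|_K^2=\|\xi\|_K^2-\|\xi-b\|_K^2\ge\frac1{|B|}\int_K\int_B|Q_{n(x,a)}\xi(x)|^2\,da\,dx. \tag{2.3}
$$

Fix $x\in B(x_K,\rho_K/4)$, and let $e$ be the eigenvector of $\xi(x)$ from Lemma 2.2. For $a\in B(x,\rho_K/4)\subset B$ put $\omega=(x-a)/|x-a|$. With $x=a+s(y-a)$ and $y\in F$,

$$
n(x,a)\cdot\omega=\frac{H_F(a)}{|y-a|}\ge\frac1{2\gamma}.
$$

The points $a$ with $|\omega-e|\le1/(4\gamma)$ fill a fixed fraction of $B$, and for them $n(x,a)\cdot e\ge1/(4\gamma)$. Lemma 2.2 and (2.3) give $\|b\|_K\gtrsim\|\xi\|_{B(x_K,\rho_K/4)}$. The last norm is equivalent to $\|\xi\|_K$ because $\xi$ is a polynomial. ∎

### 2.4. Global finite element spaces

Let $\Sigma_h^{-1}=\prod_T\Sigma(T)$. The stress and pressure spaces are

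$$
\begin{aligned}
\Sigma_h&=\{\tau\in\Sigma_h^{-1}:\ (\tau n)_t\text{ is continuous across every interior face }F\},\\
Q_h&=L_0^2(\Omega)\cap\textstyle\prod_K\mathbb P_{k-1}(K).
\end{aligned}
$$

No continuity is imposed between different dual cells, so the mass matrix of $\Sigma_h$ is block diagonal. For the velocity we start from

$$
M_h=\{v=\{v_0,v_b\}:\ v_0|_K\in\mathbb P_k(K;\mathbb R^d),\ v_b|_F\in M(F),\ v_b|_{\partial\Omega}=0\}.
$$

We treat three subspaces $V_h\subset M_h$. They differ only in the normal component of $v_b$.

- **(A) Face version.** $V_h=M_h$.
- **(B) Simplicial version.** The mesh is a conforming simplicial mesh, and $v_b\cdot n=v_0\cdot n$ on every $\partial K$. Then $v_0$ ranges over the Brezzi–Douglas–Marini space $\mathrm{BDM}_k\cap H_0(\operatorname{div})$.
- **(C) Cell version.** Cells sharing a face have a diameter ratio at most $\gamma$, and $v_b\cdot n=\widehat v\cdot n$ on interior faces, with $\widehat v$ given by (2.4).

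To define $\widehat v$, let $F$ be shared by $K^\pm$, with $n_F$ pointing out of $K^+$. Let $x^\pm$ and $H^\pm$ be the apexes and heights of its two cones. Regard $v^\pm=v_0|_{K^\pm}$ as polynomials on $\mathbb R^d$, and let $B_F$ be the ball with diameter $[x^+,x^-]$. Choose $r^\pm\in\mathbb P_{k-1}$ to minimize

$$
\big\|v^+-v^--(x-x^+)r^++(x-x^-)r^-\big\|_{L^2(B_F)}.
$$

The minimizer is unique, since $x-x^+$ and $x-x^-$ are linearly independent outside a line. Set

$$
\widehat v=\sum_\pm\theta^\pm\Big(v^\pm-(x-x^\pm)\big(r^\pm-r^\pm(x^\pm)\big)\Big),\qquad\theta^\pm=\frac{H^\mp}{H^++H^-}. \tag{2.4}
$$

For $k=1$ this is a weighted average. Let $\kappa_F=\theta^+H^+=\theta^-H^-$, so that $\kappa_F\eqsim h_{K^\pm}$.

**Lemma 2.6.** In case (C),

$$
\|\widehat v-v^\pm\|_{L^\infty(F)}\lesssim\|v^+-v^-\|_{L^\infty(B_F)}. \tag{2.5}
$$

If $v^\pm=(x-x^\pm)q^\pm$ with $q^\pm\in\mathbb P_{k-1}$, then

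$$
\widehat v\cdot n_F=\kappa_F\big(q^+(x^+)-q^-(x^-)\big). \tag{2.6}
$$

*Proof.* The map $v^+-v^-\mapsto(r^+,r^-)$ is linear, and all pairs of points $(x^+,x^-)$ are similar. Also $|x^+-x^-|\eqsim h_{K^\pm}$, and $F$ lies within distance $h_{K^+}$ of $x^+$. Scaling and the equivalence of norms on polynomials give (2.5).

For radial $v^\pm$ the minimizer is $r^\pm=q^\pm$. Since $(x-x^\pm)\cdot n_F=\pm H^\pm$ on $F$, (2.6) follows. ∎

For $v\in M_h$ define $\varepsilon_wv\in\Sigma_h^{-1}$ and $\operatorname{div}_wv\in Q_h$ by

$$
\begin{aligned}
\varepsilon_wv|_T&=\operatorname{dev}\varepsilon(v_0)+\ell_T(v_b-v_0),\\
(\operatorname{div}_wv,q)_K&=(\operatorname{div}v_0,q)_K+\langle(v_b-v_0)\cdot n,q\rangle_{\partial K}\qquad\forall\,q\in\mathbb P_{k-1}(K).
\end{aligned}
$$

We next attach an $H(\operatorname{div})$ field to $v$. Fix $\vartheta\in C_c^\infty(B(0,1))$ with integral one, and let $\vartheta_K(a)=\rho_K^{-d}\vartheta((a-x_K)/\rho_K)$. The regularized Poincaré operator is

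$$
R_K\phi(x)=\int\vartheta_K(a)\int_0^1(x-a)\cdot\phi\big(a+s(x-a)\big)\,ds\,da.
$$

By [10, Section 3], $R_K$ maps $L^2(K;\mathbb R^d)$ to $H^1(K)$ and $\mathbb P_j$ to $\mathbb P_{j+1}$, and $R_K\nabla\psi-\psi$ is constant for $\psi\in H^1(K)$. The bound $\|\nabla R_K\phi\|_K\lesssim\|\phi\|_K$ is uniform. To see this, extend $\phi$ by zero to $B(x_K,h_K)$, which does not change $R_K\phi$ on $K$, and scale.

Define $Ev\in L^2(\Omega;\mathbb R^d)$ by

$$
(Ev,\phi)_K=(v_0,\phi)_K+\big\langle(v_b-v_0)\cdot n,(I-\Pi_{k-1})R_K\phi\big\rangle_{\partial K}\qquad\forall\,\phi\in L^2(K;\mathbb R^d). \tag{2.7}
$$

In case (B) we have $Ev=v_0$.

**Lemma 2.7.** For $v\in M_h$, we have $Ev\in H_0(\operatorname{div},\Omega)$ and $\operatorname{div}Ev=\operatorname{div}_wv$. On each cell, $Ev-v_0$ is orthogonal to $\mathbb P_{k-2}(K;\mathbb R^d)$, and

$$
\|Ev-v_0\|_K\lesssim h_K^{1/2}\|(v_b-v_0)\cdot n\|_{\partial K}. \tag{2.8}
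$$

*Proof.* The orthogonality holds because $R_K\mathbb P_{k-2}\subset\mathbb P_{k-1}$. The estimate follows from $\|(I-\Pi_{k-1})R_K\phi\|_{\partial K}\lesssim h_K^{1/2}\|\nabla R_K\phi\|_K$.

For $\psi\in H^1(\Omega)$, take $\phi=\nabla\psi$ in (2.7) and integrate by parts:

$$
\begin{aligned}
(Ev,\nabla\psi)_K&=\langle v_b\cdot n,\psi\rangle_{\partial K}-(\operatorname{div}v_0,\psi)_K-\langle(v_b-v_0)\cdot n,\Pi_{k-1}\psi\rangle_{\partial K}\\
&=\langle v_b\cdot n,\psi\rangle_{\partial K}-(\operatorname{div}_wv,\psi)_K.
\end{aligned}
$$

The face terms cancel in the sum over $K$. ∎

### 2.5. Norm equivalence

Identify $w\in H_0^1(\Omega;\mathbb R^d)$ with the pair formed by $w$ and its traces. On $M_h+H_0^1(\Omega;\mathbb R^d)$ define

$$
\|v\|_{1,h}^2=\sum_K\Big(\|\varepsilon(v_0)\|_K^2+h_K^{-1}\|\Pi_F(v_b-v_0)\|_{\partial K}^2\Big).
$$

The use of projected jumps goes back to [18]. For $v\in M_h$, the projection $\Pi_F$ does not change the normal component of $v_b-v_0$.

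**Lemma 2.8.** For $v\in M_h$ and $w\in H_0^1(\Omega;\mathbb R^d)$,

$$
\|\varepsilon_wv-\operatorname{dev}\varepsilon(w)\|+\|\operatorname{div}_wv-\Pi_{k-1}\operatorname{div}w\|\lesssim\|v-w\|_{1,h}, \tag{2.9}
$$

$$
\|v\|_{1,h}\eqsim\|\varepsilon_wv\|+\|\operatorname{div}_wv\|, \tag{2.10}
$$

$$
\|v_0\|+\|Ev\|\lesssim\|v\|_{1,h}. \tag{2.11}
$$

In particular, $\|\cdot\|_{1,h}$ is a norm on $M_h$.

*Proof.* Estimate (2.9) follows from Lemma 2.4 and the trace and inverse inequalities. With $w=0$ it gives one half of (2.10).

For the other half, let $b$ be the projection of $\operatorname{dev}\varepsilon(v_0)$ onto $\mathbb B(K)$. The liftings are orthogonal to $b$, so $\|b\|_K^2=(\varepsilon_wv,b)_K$. Lemma 2.5 gives $\|\operatorname{dev}\varepsilon(v_0)\|_K\lesssim\|\varepsilon_wv\|_K$. The triangle inequality and Lemma 2.4 then bound the face term of the norm. Finally,

$$
\|\operatorname{div}v_0\|_K\lesssim\|\operatorname{div}_wv\|_K+h_K^{-1/2}\|(v_b-v_0)\cdot n\|_{\partial K}.
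$$

This proves (2.10).

Since $M(F)$ contains the traces of rigid motions, (2.1) gives $\sum_Kh_K^{-1}\|v_b-v_0\|^2_{\partial K}\lesssim\|v\|_{1,h}^2$. Choose a symmetric $\tau$ with $\operatorname{div}\tau=v_0$ and $\|\tau\|_1\lesssim\|v_0\|$, for example by solving an elasticity problem on a ball containing $\Omega$. Then

$$
\|v_0\|^2=\sum_K\Big(\langle\tau n,v_0-v_b\rangle_{\partial K}-(\tau,\varepsilon(v_0))_K\Big)\lesssim\|\tau\|_1\|v\|_{1,h}.
$$

Together with (2.8), this proves (2.11). ∎

## 3. The Staggered Discontinuous Galerkin Scheme

### 3.1. Variational formulation

Split $V_h=U_h\oplus N_h$, where

$$
U_h=\{v\in V_h:(v_b)_t=0\},\qquad N_h=\{v\in M_h:\ v_0=0,\ v_b\cdot n=0\}.
$$

Both $\operatorname{div}_w$ and $E$ vanish on $N_h$. We equip $U_h$ with the norm $\|v\|_U=\min_{\mu\in N_h}\|v+\mu\|_{1,h}$. In cases (B) and (C), an element of $U_h$ is determined by $v_0$.

The SDG method seeks $(\sigma_h,u_h,p_h)\in\Sigma_h\times U_h\times Q_h$ such that

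$$
\begin{aligned}
(2\nu)^{-1}(\sigma_h,\tau)-b_h(\tau,u_h)&=0&&\forall\,\tau\in\Sigma_h,\\
b_h(\sigma_h,v)-(p_h,\operatorname{div}Ev)&=(f,Ev)&&\forall\,v\in U_h,\\
(\operatorname{div}Eu_h,q)&=0&&\forall\,q\in Q_h,
\end{aligned} \tag{3.1}
$$

where

$$
b_h(\tau,v)=(\tau,\varepsilon_wv)=\sum_K\Big((\tau,\varepsilon(v_0))_K+\langle\tau n,v_b-v_0\rangle_{\partial K}\Big).
$$

The discrete velocity is $Eu_h$. The matrix of (3.1) involves only integrals of polynomials, since $\operatorname{div}Ev=\operatorname{div}_wv$. The load is evaluated by (2.7).

In case (B), $b_h(\tau,v)=\sum_K\big((\tau,\nabla v_0)_K-\langle(\tau n)_t,v_0\rangle_{\partial K}\big)$. This is the MCS pairing, now with an exactly symmetric stress.

### 3.2. The well-posedness

We begin with an approximation property.

**Lemma 3.1.** Let $0\le m\le k$ and $w\in H^{m+1}(\Omega;\mathbb R^d)\cap H_0^1(\Omega;\mathbb R^d)$. There is $Iw\in V_h$ with

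$$
\|w-Iw\|_{1,h}\lesssim h^m\|w\|_{m+1}.
$$

In cases (A) and (B), $\operatorname{div}_wIw=\Pi_{k-1}\operatorname{div}w$. In case (C), $(Iw)_0=\Pi_kw$.

*Proof.* In case (A) take $Iw=\{\Pi_kw,\Pi_Fw\}$. In case (B) replace $\Pi_kw$ by the $\mathrm{BDM}_k$ interpolant [2]. In both cases $\Pi_F((Iw)_b-(Iw)_0)=\Pi_F(w-(Iw)_0)$, and the estimate follows from the usual cellwise bounds. The identity for the divergence follows by integration by parts.

In case (C) take $v_0=\Pi_kw$ and $(v_b)_t=(\Pi_Fw)_t$. Only the term $(\widehat v-v_0)\cdot n$ on interior faces is new. Extend $w$ to $H^{m+1}(\mathbb R^d)$ [20]. Let $B_K^*$ be a ball about $x_K$ of radius $\eqsim h_K$ that contains $K$, its neighbors, and the balls $B_F$ for $F\subset\partial K$.

The Bramble–Hilbert lemma in $L^1(B_K^*)$ gives $P\in\mathbb P_m$ with $\|w-P\|_{L^1(B_K^*)}\lesssim h_K^{m+1}\|\nabla^{m+1}w\|_{L^1(B_K^*)}$. For $K'=K$ or a neighbor of $K$, the polynomial $v_0|_{K'}$ therefore satisfies

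$$
\big\|v_0|_{K'}-P\big\|_{L^\infty(B_K^*)}\lesssim h_K^{-d}\|w-P\|_{L^1(K')}\lesssim h_K^{m+1}\inf_K\mathcal M,
$$

where $\mathcal M$ is the Hardy–Littlewood maximal function of $|\nabla^{m+1}w|$. By (2.5) and $|\partial K|\lesssim h_K^{d-1}$,

$$
h_K^{-1}\|\widehat v-v_0\|^2_{\partial K\setminus\partial\Omega}\lesssim h_K^{2m}\|\mathcal M\|_K^2.
$$

Sum over $K$ and use $\|\mathcal M\|_{L^2(\mathbb R^d)}\lesssim\|w\|_{m+1}$ [20]. ∎

**Lemma 3.2.** In all three cases,

$$
\|q\|\lesssim S(q):=\sup_{v\in V_h}\frac{(\operatorname{div}_wv,q)}{\|v\|_{1,h}}\qquad\forall\,q\in Q_h. \tag{3.2}
$$

*Proof.* In cases (A) and (B), test with $Iw$, where $w\in H_0^1(\Omega;\mathbb R^d)$ satisfies $\operatorname{div}w=q$ and $\|w\|_1\lesssim\|q\|$.

Consider case (C). Write $[q]=q^+-q^-$. With the face sums taken over interior faces,

$$
(\operatorname{div}_wv,q)=-\sum_K(v_0,\nabla q)_K+\sum_F\langle\widehat v\cdot n_F,[q]\rangle_F. \tag{3.3}
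$$

Let $\bar q$ be the piecewise constant with values $q(x_K)$. Adding a constant to $q$ leaves $S(q)$ unchanged and does not decrease $\|q\|$. We may therefore normalize $\bar q$, instead of $q$, to have mean zero. In the first two steps we take $(v_b)_t=0$.

*Step 1: the variation inside the cells.* Let $Dq=(x-x_K)\cdot\nabla q$ on $K$. The operator $D$ multiplies the homogeneous part of degree $j$ about $x_K$ by $j$. Hence $\|Dq\|_K\eqsim\|q-\bar q\|_K$.

Take $v_0=-(x-x_K)Dq$. Since $Dq(x_K)=0$, (2.6) shows that $v_b=0$. Thus $\|v\|_{1,h}\lesssim\|Dq\|$, and (3.3) gives $(\operatorname{div}_wv,q)=\|Dq\|^2$. Using also (2.10), we obtain

$$
\|q-\bar q\|\lesssim S(q),\qquad S(\bar q)\lesssim S(q)+\|q-\bar q\|\lesssim S(q).
$$

*Step 2: the jumps.* Take $v_0=(x-x_K)\bar q$. By (2.6), $\widehat v\cdot n_F=\kappa_F[\bar q]$. Since $h_K|\partial K|\lesssim|K|$, we have $\|v\|_{1,h}\lesssim\|\bar q\|$. Hence

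$$
j^2:=\sum_F\kappa_F\|[\bar q]\|_F^2=(\operatorname{div}_wv,\bar q)\lesssim S(q)\|\bar q\|.
$$

*Step 3: the cell values.* We use Verfürth's argument [21]. Choose $w\in H_0^1(\Omega;\mathbb R^d)$ with $\operatorname{div}w=\bar q$ and $\|w\|_1\lesssim\|\bar q\|$, and let $v=Iw$. Lemma 3.1 with $m=0$ and the trace estimate for $w-\Pi_kw$ give

$$
\|v\|_{1,h}^2+\sum_F\kappa_F^{-1}\|(w-\widehat v)\cdot n_F\|_F^2\lesssim\|\bar q\|^2.
$$

Therefore

$$
\|\bar q\|^2=(\operatorname{div}_wv,\bar q)+\sum_F\langle(w-\widehat v)\cdot n_F,[\bar q]\rangle_F\lesssim\big(S(q)+j\big)\|\bar q\|.
$$

Step 2 and Young's inequality yield $\|\bar q\|\lesssim S(q)$. Step 1 then gives (3.2). ∎

Next we control the velocity by the stress.

**Lemma 3.3.** For $v\in U_h$ there is a unique $\mu(v)\in N_h$ with $\varepsilon_w(v+\mu(v))\in\Sigma_h$, and

$$
\|v\|_U\eqsim\|\varepsilon_w(v+\mu(v))\|+\|\operatorname{div}_wv\|=\sup_{\tau\in\Sigma_h}\frac{b_h(\tau,v)}{\|\tau\|}+\|\operatorname{div}Ev\|. \tag{3.4}
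$$

*Proof.* For $\tau\in\Sigma_h^{-1}$, the jump of $(\tau n)_t$ across $F$ lies in $M_t(F)$. So $\Sigma_h$ is the orthogonal complement of $\varepsilon_wN_h$ in $\Sigma_h^{-1}$. By Lemma 2.4, $\varepsilon_w$ is injective on $N_h$.

It follows that $\mu(v)$ exists, is unique, and minimizes $\|\varepsilon_w(v+\mu)\|$ over $\mu\in N_h$. Moreover, $\varepsilon_w(v+\mu(v))$ is the projection of $\varepsilon_wv$ onto $\Sigma_h$. Minimizing (2.10) over $\mu$ gives (3.4). ∎

**Theorem 3.4.** In cases (A), (B) and (C), the scheme (3.1) has a unique solution, and

$$
\|\sigma_h\|+\nu\|u_h\|_U+\|p_h\|\lesssim\|f\|.
$$

The stress $\sigma_h$ is symmetric and traceless at every point, and $(\sigma_hn)_t$ is continuous across the faces. The velocity $Eu_h$ lies in $H_0(\operatorname{div},\Omega)$ and is divergence free. Adding $\nabla\psi$ to $f$, with $\psi\in H^1(\Omega)$, changes neither $\sigma_h$ nor $u_h$.

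*Proof.* The first equation of (3.1) says that $\sigma_h=2\nu\varepsilon_w(u_h+\mu(u_h))$. Substitution leaves a saddle point problem on $U_h\times Q_h$ with the leading form

$$
2\nu\big(\varepsilon_w(u_h+\mu(u_h)),\varepsilon_w(v+\mu(v))\big).
$$

By (3.4), this form is continuous, and it is coercive on the kernel of $\operatorname{div}_w$. Since $\operatorname{div}_w$ and $E$ vanish on $N_h$, estimates (3.2) and (2.11) hold on $U_h$ with the norm $\|\cdot\|_U$. Brezzi's theorem [2] gives existence, uniqueness and the bound.

The third equation gives $\operatorname{div}Eu_h=0$, because $\operatorname{div}Eu_h\in Q_h$. Finally, $(\nabla\psi,Ev)=-(\Pi_{k-1}\psi,\operatorname{div}Ev)$, so a gradient load is absorbed by $p_h$. ∎

## 4. Hybridization

### 4.1. The hybridized formulation

The tangential part of $v_b$ is a Lagrange multiplier for the continuity of $(\sigma_hn)_t$. The hybridized method seeks $(u_h,p_h)\in V_h\times Q_h$ such that

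$$
2\nu(\varepsilon_wu_h,\varepsilon_wv)-(p_h,\operatorname{div}_wv)=(f,Ev)\quad\forall\,v\in V_h,\qquad\operatorname{div}_wu_h=0. \tag{4.1}
$$

Testing with $v\in N_h$ shows that $\sigma_h:=2\nu\varepsilon_wu_h$ lies in $\Sigma_h$. By Lemma 3.3, (4.1) is equivalent to (3.1), and its velocity is $u_h+\mu(u_h)$ in the earlier notation. From now on $u_h$ denotes the solution of (4.1).

In case (C), the stress and the multiplier on $\omega_F$ depend only on the polynomials of the cells adjacent to $F$. Eliminating them leaves the unknowns $\mathbb P_k(K;\mathbb R^d)\times\mathbb P_{k-1}(K)$ on each cell, however many faces it has. Only cells that share a face are coupled, and the pressure block of the matrix is zero.

### 4.2. Error estimates

For $\tau\in H^1(\Omega;\mathbb X)$ and $v\in M_h$, define the consistency error

$$
\mathcal C(\tau;v)=(\tau,\varepsilon_wv)+(\operatorname{div}\tau,Ev).
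$$

**Lemma 4.1.** Let $1\le m\le k$ and $\tau\in H^m(\Omega;\mathbb X)$. For all $v\in M_h$ and $w\in H_0^1(\Omega;\mathbb R^d)$,

$$
|\mathcal C(\tau;v)|\lesssim h^m|\tau|_m\|v-w\|_{1,h}.
$$

*Proof.* On $\partial K$ put $g=v_b-v_0=\Pi_Fg-(I-\Pi_F)v_0$. Let $\ell g$ denote the function equal to $\ell_Tg$ on each cone. Integrate by parts and use $\sum_K\langle\tau n,v_b\rangle_{\partial K}=0$:

$$
\mathcal C(\tau;v)=\sum_K\Big((\tau,\ell g)_K-\langle\tau n,\Pi_Fg\rangle_{\partial K}+(\operatorname{div}\tau,Ev-v_0)_K+\langle\tau n,(I-\Pi_F)v_0\rangle_{\partial K}\Big).
$$

In the last term we may replace $v_0$ by $v_0-w$, because $w$ is single valued and vanishes on $\partial\Omega$. We may also subtract a rigid motion on each cell, since $I-\Pi_F$ annihilates it.

Each summand now vanishes when $\tau$ is replaced by $\Pi_{k-1}\tau$. The first two terms cancel by the definition of $\ell_T$. The third vanishes by Lemma 2.7, and the fourth because $(\Pi_{k-1}\tau)n\in M(F)$.

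We may thus replace $\tau$ by $\eta=\tau-\Pi_{k-1}\tau$. By Lemma 2.4, (2.8), (2.1) and the trace inequality, each summand is bounded by a constant times

$$
\big(\|\eta\|_K+h_K\|\nabla\eta\|_K\big)\big(h_K^{-1/2}\|\Pi_Fg\|_{\partial K}+\|\varepsilon(v_0-w)\|_K\big).
$$

The first factor is $\lesssim h_K^m|\tau|_{m,K}$. ∎

**Theorem 4.2.** Let the solution of (1.1) satisfy $u\in H^{m+1}(\Omega;\mathbb R^d)$ with $1\le m\le k$. In cases (A), (B) and (C),

$$
\|u-u_h\|_{1,h}+\nu^{-1}\|\sigma-\sigma_h\|+\nu^{-1}\|\Pi_{k-1}p-p_h\|\lesssim h^m\|u\|_{m+1}. \tag{4.2}
$$

*Proof.* We first find a divergence-free approximation of $u$. By (2.9), $\|\operatorname{div}_wIu\|\lesssim\|u-Iu\|_{1,h}$. By (3.2) there is $y\in V_h$ with $\operatorname{div}_wy=\operatorname{div}_wIu$ and $\|y\|_{1,h}\lesssim\|\operatorname{div}_wIu\|$. Then $z=Iu-y$ satisfies, by Lemma 3.1 and (2.9),

$$
\operatorname{div}_wz=0,\qquad\|u-z\|_{1,h}+\|\varepsilon(u)-\varepsilon_wz\|\lesssim h^m\|u\|_{m+1}. \tag{4.3}
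$$

Since $\nabla p=f+\operatorname{div}\sigma\in L^2$, Lemma 2.7 gives

$$
(f,Ev)=-(\operatorname{div}\sigma,Ev)-(\Pi_{k-1}p,\operatorname{div}_wv).
$$

Combining this with (4.1) yields the error equation

$$
(\sigma-\sigma_h,\varepsilon_wv)-(\Pi_{k-1}p-p_h,\operatorname{div}_wv)=\mathcal C(\sigma;v)\qquad\forall\,v\in V_h. \tag{4.4}
$$

Take $v=z-u_h$, for which $\operatorname{div}_wv=0$. By (2.10), (4.3) and Lemma 4.1 with $w=0$,

$$
\nu\|v\|_{1,h}^2\lesssim2\nu\|\varepsilon_wv\|^2=(2\nu\varepsilon_wz-\sigma,\varepsilon_wv)+\mathcal C(\sigma;v)\lesssim\nu h^m\|u\|_{m+1}\|v\|_{1,h}.
$$

With (4.3) and (2.9), this bounds the velocity and stress errors. The pressure bound follows from (3.2), (4.4) and Lemma 4.1. ∎

For the $L^2$ error, assume that for every $\phi\in L^2(\Omega;\mathbb R^d)$ the solution $(\tilde\sigma,\tilde u,\tilde p)$ of (1.1) with viscosity one and load $\phi$ satisfies

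$$
\|\tilde u\|_2\lesssim\|\phi\|. \tag{4.5}
$$

**Theorem 4.3.** Under (4.5) and the hypotheses of Theorem 4.2,

$$
\|u-Eu_h\|\lesssim h^{m+1}\|u\|_{m+1}.
$$

*Proof.* Take $\phi=u-Eu_h$. This field is divergence free and has zero normal trace, so it is orthogonal to $\nabla\tilde p$. Hence

$$
\|\phi\|^2=-(\operatorname{div}\tilde\sigma,u-Eu_h)=\nu^{-1}(\varepsilon(\tilde u),\sigma-\sigma_h)+\mathcal C(\tilde\sigma;u_h).
$$

Let $\tilde z$ be the approximation (4.3) of $\tilde u$ with $m=1$. Equation (4.4) with $v=\tilde z$ gives

$$
\|\phi\|^2=\nu^{-1}(\varepsilon(\tilde u)-\varepsilon_w\tilde z,\sigma-\sigma_h)+\nu^{-1}\mathcal C(\sigma;\tilde z)+\mathcal C(\tilde\sigma;u_h).
$$

Apply Lemma 4.1 with $w=\tilde u$ to the second term, and with $w=u$ and order one to the third. By (4.2) and (4.3), each of the three terms is $\lesssim h^{m+1}\|u\|_{m+1}\|\tilde u\|_2$. Estimate (4.5) finishes the proof. ∎

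## 5. Conclusion

We have constructed an MCS method with an exactly symmetric stress in all dimensions $d\ge3$ and at all orders. On simplicial meshes it uses the usual BDM velocity and a stress on one cone per facet. On star-shaped polytopal meshes it keeps exact mass conservation and pressure-robust optimal convergence, with constants independent of the faces. The cell version has the unknowns and the stencil of a standard DG method and needs no stabilization.

The analysis leaves two questions open. The constants may depend on $k$. Also, Lemma 3.2 uses the flux (2.4) and does not decide whether the arithmetic average is stable on every polytopal mesh. No numerical experiments are reported here.

## References

1. P. F. Antonietti, L. Mascotto, M. Verani and S. Zonca, *Stability analysis of polytopic discontinuous Galerkin approximations of the Stokes problem with applications to fluid-structure interaction problems*, J. Sci. Comput., 90 (2022).
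2. D. Boffi, F. Brezzi and M. Fortin, *Mixed Finite Element Methods and Applications*, Springer, 2013.
3. S. C. Brenner and L. R. Scott, *The Mathematical Theory of Finite Element Methods*, 3rd ed., Springer, 2008.
4. D. Castanon Quiroz and D. A. Di Pietro, *A pressure-robust HHO method for the solution of the incompressible Navier–Stokes equations on general meshes*, IMA J. Numer. Anal., 44 (2024).
5. L. Chen, X. Huang, E. Park and R. Wang, *A primal staggered discontinuous Galerkin method on polytopal meshes*, arXiv:2410.23865.
6. L. Chen, X. Huang, Y. Sun and S. Tian, *Hybridizable staggered discontinuous Galerkin methods for polyharmonic equations on polytopes*, arXiv:2607.00831.
7. L. Chen, X. Huang, R. Wang and R. Zhang, *A staggered discontinuous Galerkin method for linear elasticity problem on polytopal meshes*, arXiv:2606.15223.
8. E. T. Chung and B. Engquist, *Optimal discontinuous Galerkin methods for the acoustic wave equation in higher dimensions*, SIAM J. Numer. Anal., 47 (2009).
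9. B. Cockburn, G. Kanschat and D. Schötzau, *A note on discontinuous Galerkin divergence-free solutions of the Navier–Stokes equations*, J. Sci. Comput., 31 (2007).
10. M. Costabel and A. McIntosh, *On Bogovskiĭ and regularized Poincaré integral operators for de Rham complexes on Lipschitz domains*, Math. Z., 265 (2010).
11. R. G. Durán, *An elementary proof of the continuity from $L_0^2(\Omega)$ to $H_0^1(\Omega)^n$ of Bogovskii's right inverse of the divergence*, Rev. Un. Mat. Argentina, 53 (2012).
12. D. Frerichs and C. Merdon, *Divergence-preserving reconstructions on polygons and a really pressure-robust virtual element method for the Stokes problem*, IMA J. Numer. Anal., 42 (2022).
13. J. Gopalakrishnan, P. L. Lederer and J. Schöberl, *A mass conserving mixed stress formulation for the Stokes equations*, IMA J. Numer. Anal., 40 (2020).
14. J. Gopalakrishnan, P. L. Lederer and J. Schöberl, *A mass conserving mixed stress formulation for Stokes flow with weakly imposed stress symmetry*, SIAM J. Numer. Anal., 58 (2020).
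15. K. Hu, T. Lin and B. Shi, *Finite elements for symmetric and traceless tensors in three dimensions*, arXiv:2311.16077.
16. X. Huang and X. Zhao, *Weakly symmetric and traceless tangential-normal tensor finite elements: application to the Brinkman equations*, arXiv:2609.10331.
17. P. L. Lederer and M. Mosconi, *A mass-conserving stress-yielding formulation for the Stokes equation with exact stress symmetry*, arXiv:2609.18382.
18. C. Lehrenfeld and J. Schöberl, *High order exactly divergence-free hybrid discontinuous Galerkin methods for unsteady incompressible flows*, Comput. Methods Appl. Mech. Engrg., 307 (2016).
19. A. Linke, *On the role of the Helmholtz decomposition in mixed methods for incompressible flows and a new variational crime*, Comput. Methods Appl. Mech. Engrg., 268 (2014).
20. E. M. Stein, *Singular Integrals and Differentiability Properties of Functions*, Princeton University Press, 1970.
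21. R. Verfürth, *Error estimates for a mixed finite element approximation of the Stokes equations*, RAIRO Anal. Numér., 18 (1984).
22. X. Ye and S. Zhang, *A conforming discontinuous Galerkin finite element method for the Stokes problem on polytopal meshes*, Internat. J. Numer. Methods Fluids, 93 (2021).
23. L. Zhao, E.-J. Park and E. Chung, *A pressure robust staggered discontinuous Galerkin method for the Stokes equations*, Comput. Math. Appl., 128 (2022).
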